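# Generalised Spin Polarisabilities of the Nucleon at Fourth Order in the Heavy Baryon Effective Field Theory with the Δ(1232)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the two spin-dependent amplitudes of forward doubly virtual Compton scattering on the nucleon to order $\epsilon^4$ of the small scale expansion, as functions of the photon energy and virtuality. Earlier calculations of these amplitudes were complete at this order only for graphs without a $\Delta(1232)$. The result determines the spin polarisabilities $\gamma_0(Q^2)$ and $\delta_{LT}(Q^2)$ and the generalised Gerasimov–Drell–Hearn (GDH) integrals, with no free two-photon counterterm. It satisfies the GDH, Schwinger and Burkhardt–Cottingham sum rules and shows the cancellations required at large $N_c$. The $\Delta$ hardly affects $\delta_{LT}$ at third order, but contributes about $-1\times10^{-4}\,\mathrm{fm}^4$ at fourth order, and it brings in a dependence on the $N\to\Delta$ axial form factors. A previously proposed antibaryon correction is absent. The series converges slowly.

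## I. Introduction

Forward scattering of a virtual photon measures the spin response of the nucleon as a function of resolution. Let the photon have energy $\nu$, momentum $\mathbf k$ and virtuality $Q^2$ in the nucleon rest frame, and write $k^2=\nu^2+Q^2$. In the gauge $A_0=0$ the spin-dependent amplitude is

$$T=\frac{f_T\Sigma_T+f_L\Sigma_L}{k^2},\tag{1.1}$$

$$\Sigma_T=i(\boldsymbol\sigma\cdot\mathbf k)\,\mathbf k\cdot(\boldsymbol\epsilon'\times\boldsymbol\epsilon),\qquad
\Sigma_L=i(\mathbf k\cdot\boldsymbol\epsilon')\,\boldsymbol\sigma\cdot(\mathbf k\times\boldsymbol\epsilon)+i(\mathbf k\cdot\boldsymbol\epsilon)\,\boldsymbol\sigma\cdot(\boldsymbol\epsilon'\times\mathbf k).$$

Here $\boldsymbol\epsilon$ is the incoming polarisation and $\boldsymbol\epsilon'$ is the conjugated outgoing one. We also use $\Sigma_1=i\boldsymbol\sigma\cdot(\boldsymbol\epsilon'\times\boldsymbol\epsilon)=(\Sigma_T+\Sigma_L)/k^2$.

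In the usual notation [1], $f_T=4\pi g_{TT}$ and $f_L=4\pi(\nu/Q)g_{LT}$. Crossing makes both odd in $\nu$. In the heavy baryon expansion the elastic pole is the $1/\nu$ term, and the remaining terms define the moments:

$$f_T=\text{pole}+\frac{2e^2}{M^2}I_A\,\nu+4\pi\gamma_0\,\nu^3+\dots,\qquad
f_L=\text{pole}+\frac{2e^2}{M^2}I_3\,\nu+4\pi\delta_{LT}\,\nu^3+\dots\tag{1.2}$$

Here $M$ is the nucleon mass and $e^2=4\pi\alpha$. The coefficient of $\nu$ in $(\nu^2f_T+Q^2f_L)/k^2$ is $2e^2I_1/M^2$, and $Q^2I_1/2M^2$ is the inelastic first moment of the structure function $g_1$.

For real photons the proton value is $\gamma_0=-1.00(8)(12)$ [2]. We quote polarisabilities in units of $10^{-4}\,\mathrm{fm}^4$ throughout. Jefferson Lab has measured the moments down to $Q^2$ of a few hundredths of a GeV$^2$. Several of them, notably the neutron $\delta_{LT}$, are in tension with chiral predictions [3].

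In heavy baryon chiral perturbation theory (HBChPT) the real-photon spin polarisabilities are known at third order [4] and fourth order [5]. Vijaya Kumar, Ma and Wu [6] reconsidered the fourth order and proposed an additional antibaryon term. They also named the extension to virtual photons as the next step. Without the $\Delta$, the fourth-order virtual-photon moments are given in Refs. [7, 8].

The small scale expansion [9] includes the $\Delta$ by counting $\Delta=M_\Delta-M$, the pion mass $m$ and the momenta as one small scale $\epsilon$. The $\Delta$ graphs were calculated at order $\epsilon^3$ in heavy baryon form [8, 10] and in covariant form [11]. Covariant results in a different counting are given in Ref. [12], and subleading $\Delta$-pole terms for real photons in Ref. [13]. The most complete calculation we know of [14] combines the fourth-order nucleon graphs with the third-order $\Delta$ graphs. None of these calculations has a $\gamma N\Delta$ vertex in a loop graph. References [8] and [11] both call for the full order $\epsilon^4$.

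We obtain that order here, in the heavy baryon expansion, for both $f_T$ and $f_L$ as functions of $\nu$ and $Q^2$. The nucleon and the $\Delta$ are treated as one multiplet, which reduces all the graphs to one-parameter integrals of a single function.

Section II constructs the Lagrangian. Section III gives the amplitudes, the moments, the checks and numerical values. Section IV contains the conclusions. The Feynman rules are in Appendix A and the derivation is in Appendix B.

## II. The Effective Lagrangians $\mathcal L^{(1)}$ and $\mathcal L^{(2)}$

Let $\Psi$ collect the nucleon and $\Delta$ fields in the Foldy–Wouthuysen representation [15]. The index $B=N,\Delta$ labels the two blocks, with projectors $\mathsf P_B$ and splittings $\Delta_N=0$, $\Delta_\Delta=\Delta$. The axial and magnetic couplings are

$$X^{ia}=\tfrac12\hat g\,\mathcal S^i\mathcal T^a,\qquad
\boldsymbol{\mathcal M}_{\rm mag}=\frac e{4M}\,\boldsymbol{\mathcal S}\,(\hat\mu_s+\hat\mu_v\mathcal T^3),\tag{2.1}$$

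with the following blocks.

| Block | $\boldsymbol{\mathcal S}$ | $\hat g$ | $\hat\mu_s$ | $\hat\mu_v$ |
|---|---|---|---|---|
| $N\leftarrow N$ | $\boldsymbol\sigma$ | $g$ | $\mu_s$ | $\mu_v$ |
| $\Delta\leftarrow N$ (and h.c.) | $\mathbf S^\dagger$ | $h$ | $0$ | $\mu_*$ |
| $\Delta\leftarrow\Delta$ | $\tfrac23\times$ spin matrices | $g_1$ | $\mu_s^\Delta$ | $\mu_v^\Delta$ |

The transition matrices obey $S^iS^{j\dagger}=\frac23\delta^{ij}-\frac i3\epsilon^{ijk}\sigma^k$. The isospin matrices $\mathcal T^a$ are defined in the same way as $\mathcal S^i$.

We have $g=g_A$ and $\mu_{s,v}=1+\kappa_{s,v}$. The nucleon has charge $Z=(1+\tau_3)/2$, magnetic moment $\mu=(\mu_s+\mu_v\tau_3)/2$ and anomalous moment $\kappa=\mu-Z$.

A graph with $n_L$ loops and baryon vertices of dimensions $d$ has order $1+2n_L+\sum(d-1)$. At fourth order we therefore need one-loop graphs with one second-order vertex, and tree graphs with subleading vertices.

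### A. The leading order Lagrangian

With $F$ the pion decay constant and $D_i$ the electromagnetic covariant derivative,

$$\mathcal L^{(1)}=\Psi^\dagger\Big[i\partial_t-\Delta\mathsf P_\Delta-\frac1FX^{ia}D_i\pi^a\Big]\Psi+\dots\tag{2.2}$$

The dots denote terms with two or more pions, which are treated in Appendix B.1. In our gauge the photon does not couple directly to a baryon at this order.

### B. The next to leading order Lagrangian

With $\mathbf P$ the kinetic momentum of the baryon,

$$\begin{aligned}\mathcal L^{(2)}={}&\Psi^\dagger\Big[-\frac{\mathbf P^2}{2M}+\boldsymbol{\mathcal M}_{\rm mag}\cdot(\nabla\times\mathbf A)-\frac{\{P_i,X^{ia}\dot\pi^a\}}{2MF}\Big]\Psi\\
&-\Big(\frac{i\beta}{MF}\Psi^\dagger\mathsf P_\Delta X^{ia}\big([\partial_t,D_i]\pi\big)^a\mathsf P_N\Psi+\text{h.c.}\Big)+\dots\end{aligned}\tag{2.3}$$

The dots again denote multi-pion terms, together with mass shifts.

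The list of one-pion terms is complete. Parity and rotational invariance allow three operators built from the axial field $u_\mu\simeq D_\mu\pi/F$:

- $X^i\{P_i,u_0\}$ has its coefficient fixed by Lorentz invariance.
- $X^i\partial_tu_i$ is forbidden by time reversal in the diagonal blocks. In the $N\Delta$ block a field redefinition trades it for a shift of $h$ and two-pion terms [15].
- $X^iD_iu_0$ is also forbidden in the diagonal blocks. In the $N\Delta$ block it combines with the second operator to give the $\beta$ term, the analogue of $b_2$ in Ref. [9].

The constant $\beta$ can be measured outside Compton scattering. Let an external axial field $a^\mu$ carry momentum $q$. In the $\Delta$ rest frame, Eqs. (2.2) and (2.3) give a transition amplitude proportional to

$$h\,\mathbf S^\dagger\cdot\big[\mathbf a+a_0\mathbf q/2M+\beta(q_0\mathbf a-\mathbf qa_0)/M\big].$$

The standard axial form factors [16] give

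$$\mathbf S^\dagger\cdot\big[C_5^A\mathbf a+(C_3^A+C_4^A)(q_0\mathbf a-\mathbf qa_0)/M\big].$$

Comparing the two at $q_0=\Delta$ gives, to the accuracy needed,

$$\beta=\frac12+\frac{C_3^A+C_4^A}{C_5^A},\qquad h=\frac{h_A}{1+\Delta/2M},\tag{2.4}$$

where $h_A$ is the covariant coupling fixed by the $\Delta$ width.

The tree graphs also need the third-order $\gamma N\Delta$ vertex. It consists of an energy-dependent M1 term and one quadrupole term, $\nabla_{(i}E_{j)}$. We fix the vertex at $\nu=\Delta$, $Q^2=0$. There the real part of the M1 coupling is $\mu_*$ and the E2/M1 ratio is $R$.

In the $\Delta$ rest frame the transition moment is $(M_\Delta/M)^{1/2}G_M^*$ nuclear magnetons [17]. In the nucleon rest frame the moment is $\mu_*/3$ and the photon momentum is larger by $M_\Delta/M$. Hence $\mu_*=3(M/M_\Delta)^{1/2}G_M^*(0)$.

No free two-photon contact term enters. The terms linear in $\nu$ at $Q^2=0$ are fixed by the low energy theorem. The next terms allowed by crossing, $\nu^3$ and $\nu Q^2$, are of fifth order.

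Antibaryons need no separate treatment. Their propagators have denominators $2M+O(\epsilon)$. Expanding these gives local vertices, which are already contained in the general Lagrangian.

## III. Spin Polarisabilities of the Nucleon at Order $\epsilon^4$

### A. The amplitudes

After subtraction at a scale $\lambda$, the basic loop function is [4]

$$J(w,m^2)=\frac1{4\pi^2}\Big[w\Big(\frac12-\ln\frac m\lambda\Big)-(m^2-w^2)\,\ell\Big],\qquad
\ell=\frac{\arccos(-w/m)}{\sqrt{m^2-w^2}}.\tag{3.1}$$

A dot on a loop function denotes $\partial/\partial w$ and a prime denotes $\partial/\partial m^2$, so $J'=-\ell/8\pi^2$.

Angle brackets denote $\int_0^1dy$, with $\bar y=1-y$. Inside the brackets, $J$ is evaluated at $w_y=y\nu-\Delta_B$ and $m_y^2=m^2+y\bar yQ^2$ unless other arguments are shown. Define

$$\begin{gathered}u_B=\langle J\rangle,\qquad v_B=\langle(1-2y)J\rangle,\qquad n_B=\langle y(1-2y)J'\rangle,\\
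c_B=v_B+k^2\langle y\bar y(1-2y)J'\rangle,\qquad r_B=\langle w_yJ(w_y,m^2)\rangle.\end{gathered}\tag{3.2}$$

The constants we need are

$$a_N=\frac{g^2}2,\quad a_\Delta=-\frac{h^2}9,\quad\rho_N=Z,\quad\rho_\Delta=-\frac Z2,\quad\beta_N=0,\quad\beta_\Delta=\beta,$$

$$\bar\mu_N=\mu_v+\mu_s\tau_3,\qquad\bar\mu_\Delta=5\mu_v^\Delta+3\mu_s^\Delta\tau_3.$$

Write $[\phi]_-=\phi(\nu)-\phi(-\nu)$. **Our main result is that, through order $\epsilon^4$ and for $X=T,L$,**

$$\boxed{f_X=f_X^{\rm Born}+\frac{e^2}{F^2}\sum_Ba_B\,[t_X^B]_-+\frac{e^2k^2}{8MF^2}[b_X]_-+\frac{e^2k^2}{72M^2}[d_X]_-}\tag{3.3}$$

with the four terms given below. As in any fixed-order calculation, the formula does not apply very close to a threshold or to the $\Delta$ pole. The moments are defined at $\nu=0$ and are not affected.

**Nucleon tree graphs.** These give the standard terms [1]

$$f_T^{\rm Born}=-\frac{e^2}{2M^2}\Big(\kappa_0^2\nu+\frac{\mu_0^2Q^2}\nu\Big),\qquad
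f_L^{\rm Born}=\frac{e^2Z}{2M^2}\Big(\kappa_0\nu-\frac{\mu_0Q^2}\nu\Big).\tag{3.4}$$

Here $\mu_0=\kappa_0+Z=\mu-\delta G(0)$ is the bare moment. The loop contribution to the magnetic form factor is

$$\delta G(Q^2)=\frac{M\tau_3}{F^2}\Big(g^2u_N+\frac{h^2}9u_\Delta\Big)\Big|_{\nu=0}.$$

**Loops with charge couplings.** We have $t_T^B=t_1$ and $t_L^B=t_1+k^2t_2$. Suppressing the index $B$ on $u,n,r,\rho$, and writing $w=\nu-\Delta_B$ and $J=J(w,m^2)$,

$$\begin{aligned}t_1={}&J-2u+\frac1M\Big[2\beta_B\nu(J-u)-\tfrac12(k^2+w^2-m^2)\dot J\\
&\qquad+2(1-\rho)(wJ-r)-(\nu-2\rho w)u+(\Delta_B^2-m^2)\dot u\Big],\\
t_2={}&-n+\frac1{2M}\Big[\dot J-(\nu+2\beta_B\nu-2\rho w)\,n+(\Delta_B^2-m^2)\dot n-\frac{\rho u}\nu\Big].\end{aligned}\tag{3.5}$$

**Loops with a magnetic coupling and no $\Delta$ pole.**

$$\begin{aligned}b_T={}&\frac{2g^2}\nu\big[\mu_v(v_N-u_N)-\mu_s\tau_3(v_N+u_N)\big]-\frac{2h^2}{81\nu}\big[\bar\mu_\Delta v_\Delta+9\bar\mu_Nu_\Delta\big]\\
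&+\frac{gh\mu_*}9\Big[\frac{3u_N-v_N}{\Delta+\nu}+\frac{3u_\Delta+v_\Delta}{\Delta-\nu}\Big],\\
b_L={}&-\frac{g^2}\nu\big[\mu_vv_N+2\mu_s\tau_3(v_N+c_N)\big]-\frac{h^2}{81\nu}\big[\bar\mu_\Delta(4c_\Delta+5v_\Delta)-9\bar\mu_N(2c_\Delta+3v_\Delta)\big]\\
&+\frac{gh\mu_*}9\Big[\frac{c_N+2v_N}{\Delta+\nu}-\frac{c_\Delta+2v_\Delta}{\Delta-\nu}\Big].\end{aligned}\tag{3.6}$$

The apparent poles at $\nu=\pm\Delta$ cancel in $[b_X]_-$.

**The $\Delta$ pole with corrected vertices.**

$$d_T=-\frac{\mu_*^2+2\mu_*\mathcal M-6\mu_*\mathcal E}{\Delta-\nu}+\frac{\mu_*^2k^2}{2M(\Delta-\nu)^2},\qquad
d_L=\frac{2\mu_*\mathcal C}{\Delta-\nu}.\tag{3.7}$$

The unrenormalised vertex loops are

$$\mathcal M_0=\frac{Mh}{2F^2}\Big(gu_N+\frac{25}9g_1u_\Delta\Big),\quad
\mathcal E_0=\frac{Mh}{2F^2}\Big(gv_N-\frac59g_1v_\Delta\Big),\quad
\mathcal C_0=\frac{Mh}{2F^2}\Big(gc_N-\frac59g_1c_\Delta\Big).$$

Renormalisation at $(\nu,Q^2)=(\Delta,0)$ gives

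$$\mathcal M=\mathcal M_0-\mathrm{Re}\,\mathcal M_0(\Delta,0),\qquad
\mathcal E-\mathcal E_0=\mathcal C-\mathcal C_0=\frac\nu\Delta\big[R\mu_*-\mathrm{Re}\,\mathcal E_0(\Delta,0)\big].\tag{3.8}$$

### B. The moments

All moments at all $Q^2$ are Taylor coefficients of Eq. (3.3). Each is a one-dimensional integral of elementary functions. For example, the coefficient of $\nu^j$ in $u_B$ is $\langle y^j\partial_w^jJ\rangle/j!$ at $w=-\Delta_B$.

To write out the first moment of $g_1$, define at $\nu=0$

$$A_B=\langle J\rangle-J(-\Delta_B,m^2),\qquad P_B=Q^2\langle\ddot J\rangle,\qquad H_B=Q^2\langle y\bar y\ddot J\rangle.$$

Then

$$\begin{aligned}I_1(Q^2)={}&-\frac{\kappa^2}4+\frac{\mu_*Q^2}{36\Delta}\,\partial_\nu\mathcal C\big|_{\nu=0}
-\frac M{F^2}\sum_Ba_B\Big[\big(\tfrac12-\rho_B+\beta_B\big)A_B+\frac{\rho_B}8(P_B-2H_B)\Big]\\
&+\frac M{8F^2}\Big\{-2\bar\mu_N\Big(g^2A_N+\frac{h^2}9A_\Delta\Big)+\frac{g^2}4\big[\mu_v(P_N-4H_N)+2\mu_s\tau_3(P_N-2H_N)\big]\\
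&\qquad+\frac{h^2}{324}\big[\bar\mu_\Delta(5P_\Delta-12H_\Delta)-9\bar\mu_N(3P_\Delta-8H_\Delta)\big]\\
&\qquad-\frac{gh\mu_*Q^2}{36\pi^2}\big\langle(1-3y\bar y)\,\ell(-\Delta,m_y^2)\big\rangle\Big\}.\end{aligned}\tag{3.9}$$

At $Q^2=0$ all integrals can be done. For $\Delta>m$ put

$$D=\Delta^2-m^2,\qquad\eta=\operatorname{arccosh}\frac\Delta m,\qquad L=\frac\eta{\sqrt D},\qquad\Phi=\frac{DL+\pi m/2-\Delta}{\Delta^2},$$

$$j_2=\frac{\Delta-m^2L}D,\qquad j_3=\frac{2m^2+\Delta^2-3m^2\Delta L}{D^2},\qquad\mathcal A=\frac\alpha{4\pi^2F^2}.$$

The third-order terms are the known ones [8]:

$$\gamma_0^{(3)}=\mathcal A\Big[\frac{g^2}{6m^2}-\frac{h^2j_3}{54}\Big]-\frac{\alpha\mu_*^2}{36M^2\Delta^2},\qquad
\delta_{LT}^{(3)}=\mathcal A\Big[\frac{g^2}{12m^2}-\frac{h^2}{54}\Big(j_3-\frac{\Delta L-1}D\Big)\Big].\tag{3.10}$$

The fourth-order terms are

$$\begin{aligned}\delta_{LT}^{(4)}={}&\frac{\mathcal A}M\Big\{\frac{\pi g^2}{96m}\big[\mu_v-4+(4\mu_s-10)\tau_3\big]\\
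&\quad+\frac{h^2}{216}\big[(4\beta-2)L-(9+32\beta)j_2+(2\Delta j_3-5j_2)\tau_3\big]\\
&\quad+\frac{h^2j_2}{432}(\bar\mu_\Delta-5\bar\mu_N)-\frac{gh\mu_*L}{72}\Big\}+\frac{\alpha\mu_*(R\mu_*+\delta_E)}{18M^2\Delta^2},\end{aligned}\tag{3.11}$$

$$\begin{aligned}\gamma_0^{(4)}={}&\frac{\mathcal A}M\Big\{-\frac{\pi g^2}{48m}\big[12+3\mu_v+(5+\mu_s)\tau_3\big]\\
&\quad+\frac{h^2}{216}\big[(9-32\beta)j_2+(2\Delta j_3-5j_2)\tau_3\big]\\
&\quad+\frac{h^2j_2}{1944}(\bar\mu_\Delta-18\bar\mu_N)+\frac{gh\mu_*}{108}(9\Phi-4L)\Big\}-\frac{\alpha\mu_*(\delta_M-3R\mu_*-3\delta_E)}{18M^2\Delta^2}.\end{aligned}\tag{3.12}$$

The vertex corrections $\delta_M$ and $\delta_E$ are given in closed form in Eqs. (B8) and (B9).

Equation (3.3) has a simple consequence for proton–neutron differences. Apart from the Born terms, its $\tau_3$ part does not contain $\beta$, $R$, $g_1$, $\mu_*$ or $\mu_v^\Delta$. At every $Q^2$, the differences of the moments therefore need only one poorly known coupling, $\mu_s^\Delta$. This includes the Bjorken integral.

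### C. Checks

**1. Known limits.** Put $h=\mu_*=0$. Equations (3.10)–(3.12) then reduce to the HBChPT results [5, 8]. With $x=Q/m$ and $\theta_x=x^{-1}\arctan(x/2)$,

$$\frac{8\pi}m\,(A_N,\;P_N,\;H_N)=\Big(\frac12-\frac{x^2+4}4\theta_x,\;\;2x^2\theta_x,\;\;\frac12+\frac{x^2-4}4\theta_x\Big).$$

Equation (3.9) then reproduces $I_1(Q^2)$ of Ref. [7], as quoted in Eq. (25) of Ref. [8], for all $Q^2$.

The fourth-order slope of $\delta_{LT}$ also agrees with Ref. [8]. There is one disagreement. For the fourth-order slope of $\gamma_0$ we find

$$-\frac{\alpha g^2(19+\kappa_v+\tau_3)}{640\pi F^2Mm^3},$$

which differs from Eq. (35) in the arXiv version of that paper.

**2. Renormalisation.** The divergence, or a change of $\lambda$, shifts $J$ by $Cw$ with $C$ constant. Then $u_B$ shifts by $C(\nu/2-\Delta_B)$, while $v_B$ and $c_B$ shift by $-C\nu/6$. The terms odd in $\nu$ that survive in Eqs. (3.5) and (3.6) are exactly those removed by the shift of $\mu_0$. The shifts of $\mathcal E$ and $\mathcal C$ cancel by Eq. (3.8). The shift of $\mathcal M$ is proportional to $\nu-\Delta$ and drops out of $[d_T]_-$. Thus Eq. (3.3) is finite and independent of $\lambda$.

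**3. Sum rules.** At $Q^2=0$ the coefficient of $\nu$ in $t_1$ collapses to $\rho_BJ(-\Delta_B,m^2)/M$. Adding the $1/\nu$ terms of $t_2$ and $b_T$, the loops contribute

$$-\frac{e^2}{M^2}\,\kappa\,\delta G(0)\,\nu\ \text{ to } f_T,\qquad\frac{e^2}{2M^2}\,Z\,\delta G(0)\,\nu\ \text{ to } f_L.$$

These terms turn $\kappa_0$ into $\kappa$. Hence $I_A(0)=-\kappa^2/4$ and $I_3(0)=Z\kappa/4$, which are the GDH and Schwinger sum rules.

At any $Q^2$, the loop part of the $1/\nu$ term in $(f_L-f_T)/k^2$ has coefficient $e^2(2\mu-Z)\,\delta G(Q^2)/2M^2$. With $G_M=\mu_0+\delta G$, this gives $I_3-I_1=G_M(G_M-Z)/4$, which is the Burkhardt–Cottingham sum rule.

**4. Large $N_c$.** Take $\Delta=0$ and the spin-flavour relations [18]

$$\frac hg=\frac{\mu_*}{\mu_v}=\frac3{\sqrt2},\qquad\frac{g_1}g=\frac{\mu_v^\Delta}{\mu_v}=\frac95.$$

Then $a_N+a_\Delta=0$, so the third-order loops cancel. The isovector magnetic loops, which are individually of order $N_c^2$, cancel as well. Their coefficients in units of $g^2\mu_v/\nu$, in the normalisation of $b_X$, are as follows.

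| Structure | $g^2$ terms | $h^2$ terms | $gh\mu_*$ terms | $\Delta$-pole loops |
|---|---|---|---|---|
| $u$ in $f_T$ | $-2$ | $-1$ | $0$ | $3$ |
| $v$ in $f_T$ | $2$ | $-1$ | $-1$ | $0$ |
| $v$ in $f_L$ | $-1$ | $-1$ | $2$ | $0$ |
| $c$ in $f_L$ | $0$ | $-1$ | $1$ | $0$ |

Every row sums to zero, so the cancellation holds for all $\nu$ and $Q^2$. A calculation that keeps the $\Delta$ only at third order retains just the first column.

**5. The covariant $\Delta$ pole.** The coupling $b_1$ of Ref. [11] corresponds to $\mu_*^2=4M^2b_1^2(1-3\Delta/2M)$ and $R=-\Delta/4M$. To the order considered, the tree part of Eq. (3.7) then gives

$$f_T=-\frac{e^2b_1^2}9\,\frac{(1+\Delta/M)\,\nu k^2}{\big[\Delta+(\Delta^2+Q^2)/2M\big]^2-\nu^2},\qquad
f_L=-\frac{e^2b_1^2\Delta}{18M}\,\frac{\nu k^2}{\Delta^2-\nu^2}.$$

This is the expansion of Eq. (22) of that paper through relative order $1/M$.

**6. Antibaryons.** Reference [6] adds $\alpha g^2(1+2\kappa_s)\tau_3/(48\pi F^2Mm)$ to $\gamma_0$. Equation (3.12) has no such term, although it follows from the general Lagrangian. The relativistic one-loop calculation [4], which keeps antinucleons exactly, confirms this. For $\kappa_{s,v}=0$ its $1/m$ term contains the factor $15+6\tau_3$, as does Eq. (3.12). The proposed term would change this factor to $15+2\tau_3$.

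### D. Numerical values

We evaluate the closed formulae with the following inputs.

- Masses and decay constant: $M=939$, $\Delta=293$, $m=139.6$ and $F=92.2$, all in MeV.
- Nucleon couplings: $g=1.27$, $\mu_v=4.71$ and $\mu_s=0.88$.
- Transition couplings: $h=2.47$ (from $h_A=2.85$), $\mu_*=7.9$ (from $G_M^*=3.02$) and $R=-0.025$.
- Spin-flavour estimates: $g_1=9g/5$, $\mu_v^\Delta=9\mu_v/5$ and $\mu_s^\Delta=3\mu_s$.

In units with $m=1$, these give $L=0.7436$, $j_2=0.3980$, $j_3=0.1486$ and $\Phi=0.4550$. The vertex corrections are $\delta_M=-1.91$ and $\delta_E=0.094$.

**Table 1.** Contributions at $Q^2=0$. The last five rows are the fourth-order $\Delta$ terms.

| Contribution | $\gamma_0$ | $\delta_{LT}$ | $dI_1/dQ^2$ (GeV$^{-2}$) |
|---|---|---|---|
| Order $\epsilon^3$ | $1.73$ | $2.30$ | $0$ |
| Fourth-order $\pi N$ | $-6.94-1.56\tau_3$ | $0.09-0.86\tau_3$ | $6.42+0.68\tau_3$ |
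| $\pi\Delta$ recoil | $0.25-0.10\tau_3$ | $-0.36-0.10\tau_3$ | $-0.74-0.32\tau_3$ |
| Axial term | $-0.90\beta$ | $-0.69\beta$ | $-0.84\beta$ |
| Magnetic, $h^2$ | $-0.13-0.02\tau_3$ | $0.27+0.05\tau_3$ | $2.05+0.38\tau_3$ |
| Magnetic, $gh\mu_*$ | $0.65$ | $-0.64$ | $-2.56$ |
| $\Delta$-pole corrections | $1.03$ | $-0.07$ | $-0.26$ |

Adler's model [16] has $C_3^A=0$ and $C_4^A=-C_5^A/4$, which gives $\beta=1/4$. We use this value in Table 2.

The third row of Table 2 adds the known $\pi N$ recoil terms of fifth and higher order. We obtain them by subtracting the third- and fourth-order terms, at $\kappa_{s,v}=0$, from the covariant $\pi N$ loops of Ref. [12]. This row is only a partial higher-order result.

**Table 2.** Totals at $Q^2=0$. The empirical values are from Ref. [2] and from MAID as quoted in Ref. [12].

| | $\gamma_0^p$ | $\gamma_0^n$ | $\delta_{LT}^p$ | $\delta_{LT}^n$ |
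|---|---|---|---|---|
| Without fourth-order $\Delta$ terms | $-6.8$ | $-3.6$ | $1.5$ | $3.3$ |
| Complete order $\epsilon^4$ | $-5.3$ | $-2.0$ | $0.5$ | $2.3$ |
| Plus higher $\pi N$ recoil | $-2.3$ | $-1.1$ | $0.9$ | $2.0$ |
| Empirical | $-1.00(14)$ | $0.0$ | $1.34$ | $2.03$ |

The $\Delta$ contributes only $0.03$ to $\delta_{LT}$ at third order, but about $-1.0$ at fourth order. The largest piece comes from the magnetic $N\Delta$ transition inside the loop. By contrast, the fourth-order $\Delta$ terms nearly cancel in the proton–neutron difference of $dI_1/dQ^2$, which changes from $1.35$ to $1.48\ \mathrm{GeV}^{-2}$.

The new terms move three of the four entries of Table 2 towards the empirical values and move $\delta_{LT}^p$ away. The differences between the second and third rows show that the truncation error is large, especially for $\gamma_0^p$. We therefore do not claim a better fit to data than the covariant calculations achieve.

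## IV. Summary and Conclusions

Equation (3.3) gives the spin-dependent forward amplitude of a virtual photon on the nucleon at complete order $\epsilon^4$. It extends the fourth-order HBChPT amplitudes by all graphs containing a $\Delta$, and it determines the corresponding moments as functions of $Q^2$. Its couplings can all be fixed in processes other than Compton scattering.

Three conclusions follow.

1. The polarisability $\delta_{LT}$ is sensitive to the $\Delta$ at this order. It depends on the magnetic transition moment and, through Eq. (2.4), on the axial $N\to\Delta$ form factors.
2. The large isovector magnetic term of HBChPT is one of a set of terms that cancel at large $N_c$. The other members of the set first appear at order $\epsilon^4$.
3. Proton–neutron differences are free of most of the new couplings at every $Q^2$.

The calculation is limited to forward scattering and to the strict heavy baryon expansion. A precise comparison with the Jefferson Lab data will probably need the covariant form of the new graphs. Equation (3.3) gives the heavy baryon limit that such a calculation must reproduce.

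## Appendix A: Feynman Rules

We normalise $T$ as minus the energy shift. The loop measure is $\int_l=\int d^dl/[i(2\pi)^d]$. The pion propagator is $1/\Pi(l)$ with $\Pi(l)=m^2-l_0^2+\mathbf l^2$. A baryon of residual energy $E$ has propagator $1/(\Delta_B-E)$.

Let $X_z$ emit a pion of charge $z=0,\pm1$ and momentum $l$. Let the baryon have momenta $\mathbf p,\mathbf p'$ and charges $Z_1,Z_2$ before and after the vertex.

| Vertex | Rule |
|---|---|
| Pion emission | $F^{-1}\mathbf X_z\cdot[\mathbf l-l_0(\mathbf p+\mathbf p')/2M]$ |
| Pion emission from $N$ with photon absorption | $-eF^{-1}\mathbf X_z\cdot\boldsymbol\epsilon\,[z(1+\beta_B\nu/M)-l_0(Z_1+Z_2)/2M]$ |
| Photon absorbed on the pion | $ez\,(\mathbf l+\mathbf l')\cdot\boldsymbol\epsilon$ |
| Photon absorbed on the baryon | $eZ_1(\mathbf p+\mathbf p')\cdot\boldsymbol\epsilon/2M+i\boldsymbol{\mathcal M}_{\rm mag}\cdot(\mathbf k\times\boldsymbol\epsilon)$ |
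| Kinetic insertion | $-\mathbf p^2/2M$ |

Pion absorption is the Hermitian conjugate. For photon emission replace $(\boldsymbol\epsilon,\nu,\mathbf k)$ by $(\boldsymbol\epsilon',-\nu,-\mathbf k)$.

**Integrals.** We need

$$\int_l\frac{(1,\;l^il^j)}{\Pi(l)(l_0-w)}=(J,\;\delta^{ij}J_2),\qquad J_2'=-\frac J2,\qquad\dot J_2=wJ+\text{const}.\tag{A1}$$

The last two relations follow by partial integration in $\mathbf l$. A squared pion propagator is generated by $-\partial/\partial m^2$.

**Two vertices.** On nucleon states,

$$X_z^{i\dagger}\mathsf P_BX_z^j=G_B(1+s_Bz\tau_3)(\delta^{ij}+is_B\epsilon^{ijk}\sigma^k),\tag{A2}$$

with $G_N=g^2/4$, $s_N=1$, $G_\Delta=h^2/9$ and $s_\Delta=-1/2$. In the spin-dependent part, the sum over pion charges therefore amounts to $z^2\to a_B$ and $zZ\to a_B\rho_B$.

**Three vertices.** On nucleon states,

$$\mathcal S^a\mathsf P_{B'}\mathcal S^b\mathsf P_B\mathcal S^c=\lambda_0\,i\epsilon^{abc}+\lambda_1\sigma^a\delta^{bc}+\lambda_2\sigma^b\delta^{ac}+\lambda_3\sigma^c\delta^{ab}.\tag{A3}$$

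| $B'B$ | $\lambda_0$ | $\lambda_1$ | $\lambda_2$ | $\lambda_3$ |
|---|---|---|---|---|
| $NN$ | $1$ | $1$ | $-1$ | $1$ |
| $\Delta N$ | $-1/3$ | $-1/3$ | $1/3$ | $2/3$ |
| $N\Delta$ | $-1/3$ | $2/3$ | $1/3$ | $-1/3$ |
| $\Delta\Delta$ | $5/9$ | $-1/9$ | $4/9$ | $-1/9$ |

The last row uses $3\mathcal S^b_{\Delta\Delta}S^{c\dagger}=S^{c\dagger}\sigma^b+2i\epsilon^{bcd}S^{d\dagger}$. The same table holds for isospin.

Three-dimensional spin algebra is sufficient. Continuing it to $d$ dimensions changes only polynomial terms, which either cancel by crossing or are absorbed in $\mu$, $\mu_*$ and $R$.

## Appendix B: Full Amplitude

The structures $\Sigma_1$, $\Sigma_T$ and $\Sigma_L$ change sign under crossing. Adding the crossed graph therefore turns a coefficient $\phi$ into $[\phi]_-$, and coefficients independent of $\nu$ drop out. We write $\doteq$ for equality up to such terms.

### 1. Graphs that do not contribute

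The pion line of a one-loop graph ends either on one two-pion vertex or on two one-pion vertices.

Consider first a two-pion vertex. The closed pion line is symmetric in isospin if it carries an even number of photons, and antisymmetric if it carries an odd number. There are two types of spin-dependent second-order vertex:

- The $c_4$ type is antisymmetric in isospin and would need two photons on the pion line.
- The magnetic type is symmetric in isospin and would need one.

Both graphs vanish.

The Weinberg–Tomozawa loop, like the third-order charge radius term, gives a nucleon vertex proportional to $\nu\,\mathbf k\cdot\boldsymbol\epsilon$. Combined with a magnetic vertex and the propagator $1/\nu$, it gives a $\nu$-independent multiple of $\Sigma_L$, which cancels by crossing. The $\pi^0$ exchange graph vanishes in the forward direction.

Now consider two one-pion vertices. Each photon is attached to the initial vertex (I), the final vertex (F), the pion ($\pi$), the internal baryon (B) or an external leg.

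If both photons are on the pion, or both enter through the baryon seagull, the tensor multiplying Eq. (A2) is symmetric and there is no spin dependence. If one photon is at I or F and the other is magnetic or on an external leg, the integrand is odd in $\mathbf l$. Graphs with two separate photon–baryon vertices and a loop are of fifth order.

### 2. Charge couplings

We give the tensor that multiplies $(e^2/F^2)X_z^{i\dagger}\mathsf P_BX_z^j$, first for $\beta=0$. An arrow indicates that its antisymmetric part has been contracted with $i\epsilon^{ijk}\sigma^k$.

**(I,F).** The graph is

$$\epsilon'^i\epsilon^j\int_l\frac1{\Pi(l)}\Big[z+\frac{l_0(z-2Z)}{2M}\Big]^2\Big[\frac1{l_0-w}-\frac{(\mathbf k-\mathbf l)^2}{2M(l_0-w)^2}\Big].$$

Use

$$\int_l\frac{l_0}{\Pi\,(l_0-w)}\doteq wJ,\qquad\int_l\frac{\mathbf l^2}{\Pi\,(l_0-w)^2}\doteq\partial_w\big[(w^2-m^2)J\big].$$

The two terms proportional to $z^2wJ/M$ cancel, leaving

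$$\to\Sigma_1\Big\{z^2J-\frac1M\Big[2zZ\,wJ+\frac{z^2}2(k^2+w^2-m^2)\dot J\Big]\Big\}.\tag{B1}$$

**(I,$\pi$) and ($\pi$,F).** With $l'=l-k$ and $E=l_0'+\Delta_B$, the first graph is

$$-\epsilon^j\int_l\frac{l'^i(\mathbf l+\mathbf l')\cdot\boldsymbol\epsilon'}{\Pi(l)\Pi(l')}\Big[\frac{z^2}E+\frac{z(z-2Z)l_0+z^2l_0'}{2ME}-\frac{z^2\mathbf l'^2}{2ME^2}\Big].$$

Substitute $l_0=E+w$, $l_0'=E-\Delta_B$ and $\mathbf l'^2=l_0'^2-m^2+\Pi(l')$. Up to a $\nu$-independent term, the bracket becomes

$$\frac{z^2}E+\frac1{2M}\Big[\frac{z^2\nu-2zZw}E-\frac{z^2(\Delta_B^2-m^2)}{E^2}-\frac{z^2\,\Pi(l')}{E^2}\Big].$$

Feynman parametrisation and Eq. (A1) give

$$\int_l\frac{l'^i(\mathbf l+\mathbf l')\cdot\boldsymbol\epsilon'}{\Pi(l)\Pi(l')E}=\epsilon'^iu+k^i(\mathbf k\cdot\boldsymbol\epsilon')\,n.$$

The term containing $\Pi(l')$ has a single pion propagator and gives $2\epsilon'^i\dot J_2+k^i(\mathbf k\cdot\boldsymbol\epsilon')\dot J$. Adding the mirror graph, we find

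$$\to-\Big\{z^2+\frac{z^2\nu-2zZw-z^2(\Delta_B^2-m^2)\partial_w}{2M}\Big\}(2u\Sigma_1+n\Sigma_L)+\frac{z^2}{2M}\big(4wJ\Sigma_1+\dot J\Sigma_L\big).\tag{B2}$$

**(I,B) and (B,F).** The internal baryon has charge $Z-z$. The first graph is

$$-\frac{z(Z-z)}{2M}\,\epsilon^j\int_l\frac{l^i(\mathbf k-2\mathbf l)\cdot\boldsymbol\epsilon'}{\Pi(l)(l_0-w)(l_0+\Delta_B)}.$$

Partial fractions and the mirror graph give

$$\to\frac{2z(Z-z)}M\,\frac{J_2(w)-J_2(-\Delta_B)}\nu\,\Sigma_1\doteq\frac{2z(Z-z)}M\,r\,\Sigma_1.\tag{B3}$$

**($\pi$,B).** The antisymmetric part is proportional to $\Sigma_+[v(\nu)+v(-\nu)]/\nu$, where

$$\Sigma_+=i(\mathbf k\cdot\boldsymbol\epsilon')\,\boldsymbol\sigma\cdot(\mathbf k\times\boldsymbol\epsilon)-i(\mathbf k\cdot\boldsymbol\epsilon)\,\boldsymbol\sigma\cdot(\boldsymbol\epsilon'\times\mathbf k).$$

The structure $\Sigma_+$ is even under crossing and its coefficient is odd in $\nu$. The crossed graph therefore cancels this one.

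**($\pi$, external leg).** The loop with one photon on the pion is

$$\begin{aligned}Y^{ij}&=\int_l\frac{(l+k)^i\,l^j\,(2\mathbf l+\mathbf k)\cdot\boldsymbol\epsilon}{\Pi(l)\Pi(l+k)(l_0+\Delta_B)}\\
&=\frac u2(k^i\epsilon^j-\epsilon^ik^j)+\frac v2(k^i\epsilon^j+\epsilon^ik^j+\delta^{ij}\mathbf k\cdot\boldsymbol\epsilon)+\frac{c-v}{k^2}(\mathbf k\cdot\boldsymbol\epsilon)k^ik^j.\end{aligned}\tag{B4}$$

Multiply by the pion charge $z$, the convection vertex $Z\,\mathbf k\cdot\boldsymbol\epsilon'/2M$ and the propagator $-1/\nu$. Adding the mirror graph gives

$$\to-\frac{zZ\,u}{2M\nu}\,\Sigma_L.\tag{B5}$$

Finally, the $\beta$ term multiplies each photon vertex at I or F by $1+\beta_B\nu/M$. It adds

$$\frac{z^2\beta_B\nu}M\big[2(J-u)\Sigma_1-n\Sigma_L\big].$$

The sum of this term and Eqs. (B1)–(B3) and (B5) is $a_B(t_1\Sigma_1+t_2\Sigma_L)$, with $t_{1,2}$ as in Eq. (3.5).

### 3. Magnetic couplings

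Let the pion absorb the incoming photon, and let the magnetic vertex emit the outgoing one, with field $\mathbf b'=-i\mathbf k\times\boldsymbol\epsilon'$. The magnetic vertex can lie before, inside or after the loop. In each case the integral reduces to $Y^{ij}$.

Write the spin-dependent part of Eq. (A3) as $\lambda_m\sigma^m\delta^{ij}+\lambda_i\sigma^i\delta^{jm}+\lambda_j\sigma^j\delta^{im}$, where $m$ is the index of the magnetic vertex. Then

- $(\lambda_i,\lambda_m,\lambda_j)=(\lambda_1,\lambda_2,\lambda_3)$ for a vertex inside the loop;
- $(\lambda_m,\lambda_i,\lambda_j)=(\lambda_1,\lambda_2,\lambda_3)$ for a vertex after the loop.

Contract with $Y^{ij}b'^m$, using

$$\mathbf k\cdot\mathbf b'=0,\qquad(\boldsymbol\sigma\cdot\mathbf k)(\boldsymbol\epsilon\cdot\mathbf b')=-\Sigma_T,\qquad(\mathbf k\cdot\boldsymbol\epsilon)(\boldsymbol\sigma\cdot\mathbf b')=\tfrac12(\Sigma_L-\Sigma_+).$$

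The result is $K_T\Sigma_T+K_L(\Sigma_L-\Sigma_+)$, where

$$K_T=-\frac{(\lambda_i-\lambda_j)u+(\lambda_i+\lambda_j)v}2,\qquad K_L=\frac{\lambda_mc}2+\frac{(3\lambda_m+\lambda_i+\lambda_j)v}4.\tag{B6}$$

The sum over the pion charge contracts the two pion isospin indices with $-i\epsilon^{3ab}$. For an isovector magnetic vertex this gives $-2\lambda_0$ inside the loop and $2\lambda_0$ outside. For an isoscalar vertex it gives $2\tau_3$ if the loop baryon is $N$, and $-2\tau_3/3$ if it is $\Delta$.

For a vertex inside the loop, use

$$\frac1{(l_0+\Delta_B)(l_0+\nu+\Delta_{B'})}=\frac1{\nu+\Delta_{B'}-\Delta_B}\Big[\frac1{l_0+\Delta_B}-\frac1{l_0+\nu+\Delta_{B'}}\Big].$$

In the second term, the substitution $y\leftrightarrow\bar y$ replaces $(u,v,c)(\nu)$ by $(u,-v,-c)(-\nu)$. Exchanging $B$ and $B'$ interchanges $\lambda_1$ and $\lambda_3$. After summation over $B$ and $B'$, the second term is therefore minus the first at $-\nu$. For the same reason, the graphs with the vertex before the loop are minus those with the vertex after it, evaluated at $-\nu$.

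The sum of the three positions is thus odd in $\nu$. Adding the crossed graphs removes $\Sigma_+$ and doubles the rest. The contribution to $f_X$ is

$$\frac{e^2k^2}{8MF^2}\Big[\sum\frac{\text{weight}\times K_X}{\text{denominator}}\Big]_-,$$

where the sum runs over the following table. The functions $u,v,c$ carry the index $B$.

| Position | $B'B$ | Weight | Denominator | $K_T$ | $K_L$ |
|---|---|---|---|---|---|
| inside | $NN$ | $2g^2(\mu_s\tau_3-\mu_v)$ | $\nu$ | $-v$ | $-(2c+v)/4$ |
| inside | $\Delta N$ | $\frac23gh\mu_*$ | $\nu+\Delta$ | $(3u-v)/6$ | $(c+2v)/6$ |
| inside | $N\Delta$ | $\frac23gh\mu_*$ | $\nu-\Delta$ | $-(3u+v)/6$ | $(c+2v)/6$ |
| inside | $\Delta\Delta$ | $-\frac29h^2\bar\mu_\Delta$ | $\nu$ | $v/9$ | $(4c+5v)/18$ |
| after | $NN$ | $2g^2\bar\mu_N$ | $-\nu$ | $u$ | $(2c+3v)/4$ |
| after | $N\Delta$ | $-\frac23h^2\bar\mu_N$ | $-\nu$ | $-u/3$ | $(2c+3v)/6$ |
| after | $\Delta N$ | $-\frac23gh\mu_*$ | $\Delta-\nu$ | $(u-3v)/6$ | $-c/6$ |
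| after | $\Delta\Delta$ | $\frac{10}9g_1h\mu_*$ | $\Delta-\nu$ | $-(5u+3v)/18$ | $-c/18$ |

The first six rows give Eq. (3.6). The last two give the terms $\mathcal M_0$, $\mathcal E_0$ and $\mathcal C_0$ in Eq. (3.7).

The tree graph with a $\Delta$ is

$$-\frac29\Big(\frac{e\mu_*}{4M}\Big)^2\frac{\Sigma_T}{\Delta+k^2/2M-\nu}.$$

Its expansion gives the $\mu_*^2$ terms of Eq. (3.7).

The quadrupole counterterm has the form of the $v$ term of Eq. (B4) with $v=c\propto\nu$. It therefore shifts $\mathcal E$ and $\mathcal C$ equally, as in Eq. (3.8). An M1 term proportional to $\nu-\Delta$ cancels the pole and then vanishes by crossing. This completes the derivation of Eq. (3.3).

### 4. Expansion in $\nu$

Write $[\nu^j]\phi$ for a Taylor coefficient. Partial integration with $Q^2(1-2y)J'=dJ/dy-\nu\dot J$ gives

$$2u+Q^2n=J(w,m^2)+u-\nu\langle y\dot J\rangle,\qquad c=\nu^2\langle y\bar y(1-2y)J'\rangle-\nu\langle y\bar y\dot J\rangle.$$

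By the first identity, the $Q^2$-dependent part of $[\nu](t_1+Q^2t_2)$ is

$$-\frac1M\Big[\big(\tfrac12-\rho+\beta_B\big)A+\frac\rho8(P-2H)\Big].$$

The second identity and the symmetry $y\leftrightarrow\bar y$ give

$$Q^2[\nu^2]v=H-\frac P4,\qquad Q^2[\nu^2]c=-\frac H2,\qquad[\nu](c+2v)=-\langle(1-3y\bar y)\dot J\rangle.$$

Inserting these in Eq. (3.3) gives Eq. (3.9).

Now set $Q^2=0$, and let $j_n=4\pi^2\partial_w^nJ$ at $w=-\Delta_B$. From Eq. (3.1),

$$(m^2-w^2)\dot\ell=1+w\ell,\qquad j_2=\ell+w\dot\ell,\qquad(\Delta_B^2-m^2)j_4=5\Delta_Bj_3-3j_2.$$

For $B=\Delta$ we have $\ell=L$, and $j_2$, $j_3$ are as given in Sec. III B. For $B=N$ we have $\ell=j_2=\pi/2m$, $\dot\ell=1/m^2$ and $j_3=2/m^2$. Equation (3.5) then gives

$$\begin{aligned}4\pi^2[\nu^3]t_1&=\frac{j_3}{12}+\frac{(1+4\rho)\Delta_Bj_3-(7+10\rho-16\beta_B)j_2}{24M},\\
4\pi^2[\nu]t_2&=-\frac{\dot\ell}{12}+\frac{9j_2+(1-2\beta_B)\ell}{24M}.\end{aligned}\tag{B7}$$

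The magnetic terms require only

$$4\pi^2u=j_0+\frac{\nu j_1}2+\frac{\nu^2j_2}6+O(\nu^3),\qquad4\pi^2v=-\frac{\nu j_1}6-\frac{\nu^2j_2}{12}+O(\nu^3),$$

and $c=v+O(\nu^3)$.

For the pole terms define

$$U_B=4\pi^2\big[u_B(0)+\Delta\,\partial_\nu u_B(0)-\mathrm{Re}\,u_B(\Delta)\big],\qquad V_B=4\pi^2\big[\Delta\,\partial_\nu v_B(0)-\mathrm{Re}\,v_B(\Delta)\big].$$

Expanding Eq. (3.7) shows that the vertex corrections enter through

$$\delta_M=\frac{Mh}{8\pi^2F^2}\Big(gU_N+\frac{25}9g_1U_\Delta\Big),\qquad\delta_E=\frac{Mh}{8\pi^2F^2}\Big(gV_N-\frac59g_1V_\Delta\Big).\tag{B8}$$

With $s=\sqrt{m^2-w^2}$ and $\theta=\arccos(-w/m)$, the required primitives are

$$\int s\theta\,dw=\frac{ws\theta}2+\frac{m^2\theta^2-w^2}4,\qquad\int ws\theta\,dw=-\frac{s^3\theta}3+\frac{m^2w}3-\frac{w^3}9.$$

They give

$$\begin{aligned}U_N&=\frac{DL}2+\Theta_N-\frac{3\Delta}4-\frac{\pi m}2,&V_N&=W+\Theta_N-\frac{\pi m^3}{3\Delta^2},\\
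U_\Delta&=-\frac{m^2L}2+\Theta_\Delta-\frac\Delta4,&V_\Delta&=W+\frac{\Delta^2L}6-\Theta_\Delta+\frac{\pi m^3}{3\Delta^2},\end{aligned}\tag{B9}$$

where

$$\Theta_N=\frac{m^2}{4\Delta}\Big(\frac{3\pi^2}4-\eta^2\Big),\qquad\Theta_\Delta=\frac{m^2}{4\Delta}\Big(\frac{\pi^2}4+\eta^2\Big),\qquad W=\frac{DL}2-\frac{2D^2L}{3\Delta^2}-\frac{2m^2}{3\Delta}+\frac{5\Delta}{36}.$$

Equations (3.10)–(3.12) follow on substituting these expansions in Eq. (3.3).
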